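# The exact risk of non-local means on cartoon images, and a multiscale variant that is minimax at every noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro, Salmon and Willett showed that non-local means (NLM) denoises a $d$-dimensional cartoon image with $n^d$ pixels at rate $(\log n)^{1/d}/n$, while the minimax rate is $1/n$. We prove that the logarithm cannot be removed, whatever the search window, patch size, threshold and polynomial degree. This holds in every dimension $d\ge2$, for both Euclidean NLM and NLM-average. We then show that using patches at several scales does remove it. The resulting estimator adapts to the smoothness of the image and is minimax up to a constant at every noise level.

## 1 Introduction

Non-local means [4] estimates a pixel from those pixels whose surrounding patches resemble its own. A standard test for such a method is the cartoon model, in which two $\alpha$-smooth pieces meet along a Lipschitz edge. For a noise level $\sigma$ bounded away from zero, Arias-Castro, Salmon and Willett [1, Theorem 4.5] bound the risk of NLM in this model by a multiple of
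$$
\frac{B_n}{n}\vee\mathcal R^{\rm MO},\qquad \mathcal R^{\rm MO}:=(\sigma^2/n^d)^{2\alpha/(d+2\alpha)}. \tag{1}
$$
Here $B_n=(\sigma^4\log n)^{1/d}$ for Euclidean NLM, and $B_n=(\sigma^2\log n)^{1/d}$ for NLM-average, the variant of [10] that compares patch means. The term $\mathcal R^{\rm MO}$ is the risk of a membership oracle, which knows the edge. For fixed $\sigma$, the minimax rate $1/n$ goes back to Tsybakov [16]; see also [8]. Thus (1) exceeds the minimax rate by the factor $(\log n)^{1/d}$.

Less is known about lower bounds for NLM itself. The one in [1] is a heuristic of order $1/n$. For piecewise constant images with $d=2$, Maleki, Narayan and Baraniuk [11] prove an upper bound of order $n^{-1}\log^{1/2+\epsilon}n$. They also prove a lower bound of order $1/n$, under conditions on the tuning, for a semi-oracle that sees the noiseless reference patch. Related work treats anisotropic patches [12], preprocessed filters [15], NLM on Hölder images [7], and total variation denoising of cartoon images up to logarithmic factors [6]. To our knowledge, it has remained open whether the logarithm in (1) is needed.

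### 1.1 Our contribution

We prove that the risk of NLM is at least of order $B_n/n$ for every tuning, when $\sigma$ is bounded away from zero and grows more slowly than any power of $n$. The bound concerns the actual estimator, with weights computed from the noisy data. For fixed $\sigma$, the exact rate of NLM is therefore $(\log n)^{1/d}/n$, and NLM is not minimax.

We also improve (1) to the minimax rate by changing how patches are used. The edge term becomes
$$
\frac{(1\vee\sigma)^{2/d}}{n}\,\bar\Phi\Big(\frac{1}{2C_0\sigma}\Big),
$$
where $1/C_0$ is the smallest allowed jump and $\bar\Phi$ is the standard normal tail. We prove matching upper and lower bounds for all $\sigma>0$. The estimator does not use $\alpha$, a form of adaptivity left open in [1].

### 1.2 Organization of the paper

Section 2 sets up the model and Section 3 defines the estimators. The results are stated in Section 4 and discussed in Section 5. Section 6 contains the proofs.

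### 1.3 Notation

We write $|x|$ for the sup norm, $\|x\|$ for the Euclidean norm, $|A|$ for cardinality and $a_+=a\vee0$. The letters $c,C$ denote positive constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$.

## 2 Function estimation in Gaussian white noise

We observe
$$
y_i=f_i+\varepsilon_i,\qquad i\in\{1,\dots,n\}^d,
$$
where $f_i=f(x_i)$, $x_i=(i-\frac12\mathbf 1)/n$, and the $\varepsilon_i$ are independent $N(0,\sigma^2)$. Throughout, $d\ge2$ and $\alpha\ge1$.

The Hölder class $\mathcal H$ consists of the functions $[0,1]^d\to[0,1]$ whose derivatives of orders $1,\dots,\lceil\alpha\rceil-1$ are bounded by $C_0$, and whose derivatives of order $\lceil\alpha\rceil-1$ are Hölder with exponent $\alpha+1-\lceil\alpha\rceil$ and constant $C_0$.

**Definition 2.1 (Cartoon class [1]).** The class $\mathcal F$ consists of the functions $f=f_\Omega\mathbb 1_\Omega+f_{\Omega^c}\mathbb 1_{\Omega^c}$ such that:

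- $f_\Omega,f_{\Omega^c}\in\mathcal H$, and $|f_\Omega-f_{\Omega^c}|\ge1/C_0$ on $\partial\Omega$;
- $\Omega\subset(0,1)^d$ is the image of the open unit ball under an injective map $\phi:\mathbb R^d\to\mathbb R^d$, with $\phi$ and $\phi^{-1}$ both $C_0$-Lipschitz.

We call $\Omega$ and $\Omega^c$ the two *sides*. A set of pixels is *pure* if it lies on one side. The risk and the minimax risk are
$$
\mathcal R_n(\hat f)=\sup_{f\in\mathcal F}n^{-d}\sum_i\mathbb E(\hat f_i-f_i)^2,\qquad \mathcal R_n^*=\inf_{\hat f}\mathcal R_n(\hat f).
$$
We fix a polynomial degree $r\ge0$. We assume throughout that $C_0$ exceeds a constant depending only on $d$ and $r$. This is used only in the lower bounds.

## 3 Patch-based methods for denoising

For a set $A$ of pixels, let $\Pi_A$ be the orthogonal projection of $\mathbb R^A$ onto the polynomials of degree at most $r$. Its rank is at most $q=\binom{r+d}{d}$. Given a neighborhood $A_i\ni i$, local polynomial regression returns
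$$
\tilde f_i=(\Pi_{A_i}y)_i=\sum_{j\in A_i}w_{ij}y_j .
$$
This value is well defined even if the fitted polynomial is not unique. The estimate $\hat f_i$ is $\tilde f_i$ clipped to $[0,1]$. The case $r=0$ is plain averaging.

### 3.1 Non-local means

The parameters are a spatial bandwidth $h\in(0,\infty]$, a patch width $h_{\mathsf P}\le1/4$ and a threshold $h_y\ge0$. In pixel units, put
$$
H=\lfloor n(h\wedge1)\rfloor,\qquad k=\lfloor nh_{\mathsf P}/2\rfloor,\qquad \ell=2k+1,\qquad m=\ell^d .
$$
The patch at $i$ is $P_i=\{j:|j-i|\le k\}$. Let $I$ be the set of pixels whose patch fits in the image. Outside $I$, the estimate may be any value in $[0,1]$. For $i\in I$, the search window is $W_i=\{j\in I:|j-i|\le H\}$, a box with sides of order $H+1$. The *selected* pixels are
$$
A_i=\{j\in W_i:\ \|\Lambda(y_{P_i}-y_{P_j})\|^2\le\tau\},
$$
where $\Lambda$ is an orthogonal projection of rank $\nu$. The two estimators of [1] correspond to the following choices.

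- **Euclidean NLM:** $\Lambda$ is the identity, $\nu=m$ and $\tau=h_y^2$.
- **NLM-average:** $\Lambda$ projects onto the constants, $\nu=1$ and $\tau=mh_y^2$.

### 3.2 A multiscale variant

Let $\ell_0=(1\vee\sigma)^{2/d}$, and let $J$ be a large power of two depending on $d$ and $C_0$. Among the dyadic numbers $1,\frac12,\frac14,\dots$, let $h_0$ be the largest not exceeding $(\sigma^2/n^d)^{1/(d+2r+2)}$. If $nh_0<J\ell_0$, we return the clipped data.

Otherwise, let $t_*$ be the smallest dyadic number that is at least $\ell_0/n$. *Blocks* are the half-open dyadic cubes of side $h_0$, and *patches* are now those of side $t\in[t_*,h_0/J]$. *Atoms* are single pixels if $\sigma\le1$, and patches of side $t_*$ if $\sigma>1$.

1. **Reference level.** In each block $B$, compute the means of $y$ over its $J^d$ largest patches. Let $\hat a_B$ be the midpoint of a shortest interval containing at least a third of these means.

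2. **Labels.** For an atom $U\subset B$, let $\mathcal N_t(U)$ be the array of $(2J+1)^d$ dyadic cubes of side $t$ centered at the one containing $U$. A patch or atom *votes* 1 if its mean is within $1/(2C_0)$ of $\hat a_B$, and 0 otherwise. Find the largest $t$ at which $\mathcal N_t(U)$ lies in $[0,1]^d$ and votes unanimously, and label $U$ by that vote. If there is no such $t$, use the vote of $U$.

3. **Fit.** For dyadic $h\in[1/(2n),h_0]$, let $V_h$ be the space of images that are polynomial of degree at most $r$ on each label class within each dyadic cube of side $h$. Let $\Pi_h$ be the projection onto $V_h$, and put $d_h=2qh^{-d}$. Choose $\hat h$ to minimize $\|y-\Pi_hy\|^2+8\sigma^2d_h$. The estimate $\hat f^{\rm MS}$ is $\Pi_{\hat h}y$, clipped to $[0,1]$.

Like NLM-average, this is local polynomial regression with 0–1 weights computed from patch means. Step 2 is in the spirit of Lepski's method [9], and Step 3 is penalized model selection [2].

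## 4 Sharp rates and minimax results for cartoon images

### 4.1 NLM cannot avoid the logarithm

**Theorem 4.1.** *Suppose that $\sigma=\sigma_n$ is bounded away from zero and $\sigma\le n^{o(1)}$. For Euclidean NLM and for NLM-average, with any degree $r$ and with $B_n$ as in (1),*
$$
\liminf_{n\to\infty}\ \frac{n}{B_n}\ \inf_{h,h_{\mathsf P},h_y}\mathcal R_n(\hat f^{\rm NLM})>0 .
$$

**Theorem 4.2.** *If $\sigma>0$ is fixed and $\alpha\le r+1$, both versions of NLM satisfy*
$$
\inf_{h,h_{\mathsf P},h_y}\mathcal R_n(\hat f^{\rm NLM})\asymp\frac{(\log n)^{1/d}}{n}.
$$

The obstruction is a conflict between flat regions and edges. In a flat region, a strict threshold selects patches that resemble the noise in the reference patch, and this biases the estimate. A threshold loose enough to avoid this bias cannot detect a feature that is a small multiple of $B_n$ pixels wide. We build edges on which such features cause errors in a band of that width. Only piecewise constant images are needed.

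### 4.2 The multiscale variant is minimax at every noise level

**Theorem 4.3.** *Let $1\le\alpha\le r+1$. For all sufficiently large $n$ and all $\sigma>0$,*
$$
\mathcal R_n(\hat f^{\rm MS})\asymp\mathcal R_n^*\asymp\min\Big\{1,\ \sigma^2,\ \mathcal R^{\rm MO}+\frac{(1\vee\sigma)^{2/d}}{n}\,\bar\Phi\Big(\frac1{2C_0\sigma}\Big)\Big\}.
$$
*The constants depend only on $d,r,\alpha,C_0$.*

This also locates the low-noise elbow discussed in [1]. For $\sigma^2=\kappa/\log n$, the oracle rate $\mathcal R^{\rm MO}$ is attainable if
$$
1+\frac1{8C_0^2\kappa}>\frac{2\alpha d}{d+2\alpha},
$$
and no estimator attains it if the inequality is reversed.

## 5 Discussion

The table compares the edge terms for $1\le\sigma\le n^{o(1)}$.

| Method | Edge term | Upper bound | Lower bound |
|---|---|---|---|
| Euclidean NLM | $(\sigma^4\log n)^{1/d}/n$ | [1] | Theorem 4.1 |
| NLM-average | $(\sigma^2\log n)^{1/d}/n$ | [1] | Theorem 4.1 |
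| Multiscale (minimax) | $\sigma^{2/d}/n$ | Theorem 4.3 | Theorem 4.3 |

The proof of (1) in [1] sets aside effects at the image border and treats $A_i$ as if it were independent of the noise. We therefore prove the upper bound in Theorem 4.2 directly. For unbounded $\sigma$, our lower bound matches the bound stated in [1], which we have not re-derived.

For fixed $\sigma$, the rate in Theorem 4.3 is classical [16, 8]. What we add is the dependence on $\sigma$ over its whole range, attained by one estimator for all $\alpha\le r+1$. That estimator uses $\sigma$ and $C_0$.

Theorem 4.1 concerns the box kernels analyzed in [1]. It does not cover smooth kernels, or the variant in [11] that omits the central pixel from the patch distance.

## 6 Proofs

### 6.1 Preliminary results

#### 6.1.1 Some geometry

**Lemma 6.1.** *Let $f\in\mathcal F$ and $\Sigma=\partial\Omega\cup\partial[0,1]^d$.*

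*(a) For $t\le1$, the cube of radius $t$ about any $x\in\mathbb R^d$ contains a cube of radius $ct$ on the same side as $x$.*

*(b) For $t\le t'$, the part of $\Sigma$ in a cube of side $t'$ is covered by $C(t'/t)^{d-1}$ cubes of side $t$.*

*Proof.* Both statements are clear when $\Omega$ is the unit ball. By invariance of domain, $\phi$ is a bi-Lipschitz bijection of $\mathbb R^d$, so it changes only the constants. Part (a) is also in [1, Lemma 8.2]. ∎

In the lower bounds we write $j=(j',j_d)$ and count the *height* $j_d$ from the layer $\lfloor n/2\rfloor$. A *profile* is a 1-Lipschitz map $g:\mathbb Z^{d-1}\to\mathbb Z\cap[0,n/8]$. We put $\chi_g(j)=\mathbb 1\{j_d\le g(j')\}$.

**Lemma 6.2.** *On the grid, $\mathcal F$ contains $\frac14+\mu\chi_g$ for every profile $g$ and every $\mu\in[1/C_0,1/2]$. It also contains every function in $\mathcal H$ bounded by $1/2$.*

*Proof.* After rescaling, $\lfloor n/2\rfloor+g$ extends to a 1-Lipschitz map $G:\mathbb R^{d-1}\to[\frac14,\frac34]$. Send $x_d$ to $x_dG(x')$ for $x_d\in[0,1]$, and extend with slope one outside. This is a bi-Lipschitz map with absolute constants, and it takes $(0,1)^d$ onto the region under the graph. The cube is itself a bi-Lipschitz image of the ball. For the second claim, take $\Omega=(0,1)^d$ and $f_{\Omega^c}=1$. ∎

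Tile $\mathbb Z^{d-1}$ by cubes of integer side $\lambda$. Let $b_\lambda(x)$ be the distance from $x$ to the nearest lattice point outside its cube, so that $b_\lambda$ consists of one *tent* per cube. Keeping any collection of tents gives a 1-Lipschitz function with values in $[0,\lambda]$. The average of $b_\lambda$ is
$$
\bar b_\lambda=\sum_{t\ge0}(1-2t/\lambda)_+^{d-1}\in\Big[\frac{\lambda}{2d},\frac{\lambda}{2d}+1\Big].
$$

#### 6.1.2 Some statistics

Since $\Pi_{A_i}$ is a projection that preserves constants,
$$
\sum_jw_{ij}=1,\qquad \sum_jw_{ij}^2=w_{ii}=\max_Q\frac{Q(i)^2}{\sum_{A_i}Q^2}\ge\frac1{|A_i|}. \tag{2}
$$
Here and below, $Q$ ranges over polynomials of degree at most $r$. In particular, if $G\subset A_i$ for every $i\in G$, then
$$
w_{ii}\le(\Pi_G)_{ii}\quad(i\in G),\qquad \sum_{i\in G}(\Pi_G)_{ii}\le q. \tag{3}
$$

Let $R=\prod R_a$ be a lattice box. A subset $G=\prod G_a$ is *spread* in $R$ if $G=R$, or if each $G_a$ contains $r+1$ subsets of cardinality at least $c|G_a|$ at mutual distance at least $c|R_a|$.

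**Lemma 6.3.** *Let $i\in R$.*

*(a) Suppose that $G$ is spread in $R$ and $|G\setminus A_i|=o(|G|)$. Then $w_{ij}=Q(j)$ on $A_i$ for a polynomial with $\max_R|Q|\le C/|G|$.*

*(b) Suppose that the sides of $R$ tend to infinity. Then the averaged Gram matrix of the monomials rescaled to $R$ is uniformly positive definite. If moreover $A_i\subset R$, $|R\setminus A_i|\le\delta|R|$ with $\delta\to0$, and $y,y'$ differ at no more than $\delta|R|$ points of $R$, then*
$$
|(\Pi_{A_i}y)_i-(\Pi_Ry')_i|\le C\delta\max_{j\in R}(|y_j|\vee|y'_j|).
$$

*Proof.* Draw one node uniformly from each of the $r+1$ subsets in each coordinate. Tensor Lagrange interpolation, averaged over the nodes, gives $\max_RQ^2\le C|G|^{-1}\sum_GQ^2$. The same holds for $G=R$: interpolate along the long sides and fix the coordinates along sides of bounded length. Removing $o(|G|)$ points, we get $\sum_{A_i}Q^2\ge c|G|\max_RQ^2$. By (2), $w_{ii}\le C/|G|$. Applying the inequality to the polynomial $w_{i\cdot}$ proves (a).

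In (b), the Gram matrix converges to that of the monomials on a cube. The two systems of averaged normal equations differ by $O(\delta)$ in their matrices and by $O(\delta\max_j(|y_j|\vee|y'_j|))$ in their right-hand sides. ∎

#### 6.1.3 Some probability

For NLM, define
$$
D_{ij}=\|\Lambda(f_{P_i}-f_{P_j})\|^2,\qquad T=\tau-2\sigma^2\nu,\qquad \Gamma=\frac{T}{\sigma\sqrt\tau}\quad(\text{when }T>0).
$$
The first lemma compares selection with the noiseless rule $D_{ij}\le T$.

**Lemma 6.4.** *Let $T>0$, $j\in W_i$ and $D_{ij}=\kappa T$. Then, with absolute constants,*
$$
\mathbb P\big(\mathbb 1\{j\in A_i\}\ne\mathbb 1\{\kappa\le1\}\big)\le C\exp\big(-c(\sqrt\kappa-1)^2\Gamma^2\big).
$$

*Proof.* Assume $j\neq i$. The variable $X=\|\Lambda(y_{P_i}-y_{P_j})\|$ is a $2\sigma$-Lipschitz function of $\varepsilon/\sigma$, even when the patches overlap. Its second moment is $D_{ij}+2\sigma^2\nu$ in the Euclidean case, and lies in $[D_{ij},D_{ij}+2\sigma^2]$ in the average case. Since $\operatorname{Var}X\le4\sigma^2$, its mean is within $4\sigma$ of $\sqrt{D_{ij}+2\sigma^2\nu}$. The latter differs from $\sqrt\tau$ by at least $|\sqrt\kappa-1|\sigma\Gamma/2$. Gaussian concentration [3], namely $\mathbb P(|X-\mathbb EX|\ge z)\le2e^{-z^2/(8\sigma^2)}$, concludes the proof. ∎

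The next two lemmas show that a small selected set cannot give an accurate estimate, even though it depends on the noise.

**Lemma 6.5.** *Fix a vector $v\neq0$ and an event $E$. Suppose that, on $E$, the set $A_i$ takes at most $N$ values along each line parallel to $v$, and that $|\sum_jw_{ij}v_j|\ge1/N'$. Then*
$$
\mathbb P(E,\ |\tilde f_i-f_i|\le\delta)\le NN'\|v\|\delta/\sigma .
$$
*In particular, for a deterministic set $S$,*
$$
\mathbb P(A_i\subset S,\ |\tilde f_i-f_i|\le\delta)\le3|S|^2\delta/\sigma. \tag{4}
$$

*Proof.* Condition on the line. The coefficient of $v$ is Gaussian with standard deviation $\sigma/\|v\|$. For each value of $A_i$, the inequality confines it to an interval of length $2N'\delta$.

For (4), let $v$ be the $i$th coordinate vector. Each $j$ is selected on an interval of the line, so $N\le2|S|+1$ up to a null set. By (2), we may take $N'=|S|$. ∎

**Lemma 6.6.** *For every $N\geq 1$,*
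$$
\mathbb P(|A_i|\le N,\ |\tilde f_i-f_i|\le\delta)\le C\delta\,m(N+m)\sqrt{\log n}/\sigma .
$$

*Proof.* We use a Gaussian analogue of the Margulis–Russo formula. Let $F_\theta=\mathbb 1\{|A_i|\le N,\ \tilde f_i>\theta\}$. Adding a constant to $y$ preserves $A_i$ and adds the same constant to $\tilde f_i$. Hence
$$
-\frac{d}{d\theta}\mathbb EF_\theta=\sigma^{-2}\sum_a\mathbb E[F_\theta\varepsilon_a].
$$
The pixels $a\in P_i$ contribute at most $m\sigma$ to the sum.

For $a\notin P_i$, flipping the sign of $\varepsilon_a$ changes $A_i$ by at most $m$ elements. It can change $F_\theta$ only if $a$ lies in $U=\bigcup_{j\in A_i}P_j$ before or after the flip, and only if $|A_i|\le N+m$ both before and after. Since the flip preserves the law of the noise,
$$
|\mathbb E[F_\theta\varepsilon_a]|\le\mathbb E\big[|\varepsilon_a|\,\mathbb 1\{a\in U,\ |A_i|\le N+m\}\big].
$$
These terms sum to at most $m(N+m)\,\mathbb E\max_a|\varepsilon_a|$. Now integrate in $\theta$. ∎

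The following lemma quantifies the bias caused by a strict threshold.

**Lemma 6.7.** *Let $\xi\sim N(0,I_\nu)$ and $x\ge10$. Suppose that $\|v\|=t\ge\sqrt\nu+x$ and $0<\rho\le\rho_*$, where $\rho_*^2=\nu+(\sqrt\nu+x/2)^2$. Then*
$$
\mathbb E\big[\xi\ \big|\ \|\xi-v\|\le\rho\big]=\gamma\,v/t\qquad\text{with }\gamma\ge(\log2)/t .
$$

*Proof.* Let $p_\rho(t)=\mathbb P(\|\xi-v\|\le\rho)$. Differentiating in $v$ gives the identity, with $\gamma=-(\log p_\rho)'(t)$. By Prékopa's theorem [13] that marginals of log-concave functions are log-concave, $-\log p_\rho$ is convex. It therefore suffices to show that $p_\rho(t)\le p_\rho(0)/2$.

We have
$$
p_\rho(t)/p_\rho(0)=e^{-t^2/2}\,\mathbb E\big[e^{\langle\xi,v\rangle}\ \big|\ \|\xi\|\le\rho\big].
$$
This increases with $\rho$, because spherical averages of $e^{\langle\cdot,v\rangle}$ increase with the radius. So we may take $\rho=\rho_*$. Markov's inequality gives $p_{\rho_*}(0)\ge1/2$. The variable $\|\xi-v\|^2$ has mean $\nu+t^2\ge\rho_*^2+tx/2$ and variance $2\nu+4t^2\le6t^2$. Chebyshev's inequality gives $p_{\rho_*}(t)\le24/x^2\le1/4$. ∎

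The *rough profile* at scale $\lambda$ keeps each tent of $b_\lambda$ independently with probability $1/8$.

**Lemma 6.8.** *Let $g$ be the rough profile, with $\lambda/\ell$ below a small constant depending on $d$, and put $\Theta=\ell^{d-1}\bar b_\lambda/8$. For $|x-x'|\ge\lambda$ and any $t$, each of the inequalities*
$$
\sum_{|z|\le k}g(x+z)\le1.05\,\Theta,\qquad \sum_{|z|\le k}|g(x+z)-g(x'+z)+t|\ge1.7\,\Theta
$$
*fails with probability at most $\exp(-c(\ell/\lambda)^{d-1})$.*

*Proof.* The first sum has mean $(1+O(\lambda/\ell))\Theta$. In the second, $x+z$ and $x'+z$ lie in different cubes. Let $b,b'$ be the values of $b_\lambda$ at these points. The corresponding term has mean at least
$$
\tfrac7{64}(|b+t|+|b'-t|)\ge\tfrac7{64}(b+b').
$$
So the second sum has mean at least $(1.75-O(\lambda/\ell))\Theta$. Each sum depends on $O((\ell/\lambda)^{d-1})$ tents, and one tent changes it by at most $2\lambda^d$. The bounded differences inequality [3] gives the claim. ∎

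### 6.2 Proofs of the main results

#### 6.2.1 Proof of Theorem 4.1

Suppose that, along a subsequence, some tuning has
$$
\mathcal R_n(\hat f^{\rm NLM})=o(B_n/n). \tag{5}
$$
In particular, the risk is at most $n^{-1+o(1)}$. We derive a contradiction.

Call a nonnegative sequence *small* if it is at most $n^{o(1)}$, and *large* if it is at least $n^c$ for some $c>0$. Passing to subsequences, we may assume that each quantity below is one or the other. "With high probability" means with probability tending to one, uniformly in the pixel. Note that $\max_j|y_j|$ is small with high probability.

Replace $y$ by $2y-\frac12$ and rescale $\sigma$ and $h_y$ accordingly. By Lemma 6.2, we may then use the zero image and the images $\mu\chi_g$ with $\mu=1$ or $\mu=2/C_0$. Clipping is now to $[-\frac12,\frac32]$, so
$$
|\hat f_i-f_i|\ge|\tilde f_i-f_i|\wedge\tfrac12.
$$
We take $\mu=1$ unless stated otherwise.

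Put $\eta=8/C_0^2$. By our assumption on $C_0$, this is below any required constant depending on $d$ and $r$. Define
$$
s=T_+/\ell^{d-1}\quad\text{(Euclidean)},\qquad s=\ell\sqrt{T_+/m}\quad\text{(average)}.
$$
Thus $s$ is the vertical displacement of a flat edge at which the noiseless patch distance reaches $T_+$. For a pair of pixels $i,j$, we write $t=j_d-i_d$.

**Step 1: $H$ is large.** Otherwise, (4) with $S=W_i$ shows that the risk on the zero image is at least $n^{-o(1)}$.

**Step 2: small patches force a loose threshold.** Let $x=\sqrt{\log n}/10$. We claim that if $\ell$ is small, then eventually
$$
T\ge\sigma^2(x\sqrt\nu+x^2/4),\qquad\text{and hence}\qquad\Gamma\ge x/2. \tag{6}
$$

Suppose not, and take the zero image. Fix $i\in I$, let $v=\Lambda\varepsilon_{P_i}/\sigma$, and let $v_0$ be its central coordinate. Consider the event
$$
E=\Big\{\sqrt\nu+x\le\|v\|\le\sqrt\nu+x+1,\quad |v_0|\ge\frac{\|v\|}{2\sqrt m},\quad \max_{j\in P_i}|\varepsilon_j|\le\sigma\log n\Big\}.
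$$
At $\sqrt\nu$, the density of $\|v\|$ is at least $c$ and its logarithmic derivative is at least $-1$. Beyond $\sqrt\nu$, its second logarithmic derivative is at least $-2$. So the first condition has probability at least $e^{-x^2-O(x)}$. The second condition is independent of $\|v\|$. It always holds for NLM-average, and has probability at least $c$ for Euclidean NLM, where the direction of $v$ is uniform. The third fails with probability smaller than any power of $n$. Thus $\mathbb P(E)\ge n^{-1/100-o(1)}$.

Condition on a value of $\varepsilon_{P_i}$ in $E$, and put $\omega_j=\mathbb 1\{j\in A_i\}$. For patches $P_j$ disjoint from $P_i$, the pairs $(\omega_j,\varepsilon_j)$ are identically distributed, and each is independent of all but $2^dm$ others. Let $p$ be their selection probability, and let $M=p|W_i|$. At most $2^dm$ patches meet $P_i$.

If $M\le n^{1/20}$, then $|A_i|\le n^{1/19}$ with high conditional probability.

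If $M>n^{1/20}$, let $\beta$ be the conditional mean of $\varepsilon_j$ given $\omega_j=1$, for a disjoint patch. Lemma 6.7 gives
$$
|\beta|\ge\frac{\sigma\log2}{2\sqrt m\,\|v\|}\ge n^{-o(1)}.
$$
Truncating at $\sigma\log n$ and using $p\ge n^{-d}$ shows that $\omega_j\varepsilon_j^2$ has conditional mean at most $p\,n^{o(1)}$. In particular, $|\beta|$ is small.

Let $\psi_j$ be the vector of monomials in $(j-i)/H$, starting with the constant, and let $\Psi=|W_i|^{-1}\sum_{W_i}\psi_j\psi_j^\top$. The sums over disjoint patches have variance at most $Mn^{o(1)}$, and the overlapping patches contribute a small amount. So, with high conditional probability,
$$
M^{-1}\sum_j\omega_j\psi_j\psi_j^\top=\Psi+O(n^{-1/50}),\qquad M^{-1}\sum_j\omega_j\varepsilon_j\psi_j=\beta\,\Psi e_1+O(n^{-1/50}).
$$
Since $\Psi$ is uniformly positive definite, $\tilde f_i=\beta+O(n^{-1/60})$.

Combining the two cases, with probability at least $n^{-1/100-o(1)}$ we have $|A_i|\le n^{1/19}$ or $|\tilde f_i|>n^{-1/10}$. By Lemma 6.6, the first event occurs without the second with probability at most $n^{1/19-1/10+o(1)}$, which is negligible in comparison. The risk is therefore at least $n^{-1/5-1/100-o(1)}$. This contradicts (5) and proves (6).

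**Step 3: very loose thresholds blur a flat edge.** We exclude two cases:

- (a) $T\ge\eta m$;
- (b) $T<\eta m$, with $\ell$ and $s$ both large.

Compare the constant profiles $0$ and $b=\lfloor n^{c'}\rfloor$ under the same noise, where $c'>0$ is sufficiently small. Fix $i\in I$ with $0<i_d\le b$. We find a box $R$ with large sides such that, for both images and with high probability,
$$
A_i\subset R,\qquad |R\setminus A_i|\le n^{-c}|R|. \tag{7}
$$

In case (a), take $\mu=2/C_0$, so that $D_{ij}\le T/2$ for all $j$. We have $\Gamma\ge x/2$: this is (6) when $\ell$ is small, and follows from $T\ge\eta m$ when $\ell$ is large. Lemma 6.4 and Markov's inequality give (7) with $R=W_i$.

In case (b), we have $b\le s\le\ell/20$. Also $\Gamma$ is large, since $T/\sqrt\nu\ge s$. For $|t|\le2s$, the ratio $D_{ij}/T$ equals $|t|/s$ (Euclidean) or $(t/s)^2$ (average), and it does not decrease beyond that range. Put $\delta=\Gamma^{-1/2}$. By Lemma 6.4, with high probability all $j\in W_i$ with $|t|\le(1-\delta)s$ are selected, and none with $|t|>(1+\delta)s$. This gives (7) with $R=W_i\cap\{|t|\le(1+\delta)s\}$.

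The two images differ on only $b$ layers of $R$. By Lemma 6.3(b), the two values of $\tilde f_i$ differ by $o(1)$ with high probability. The true values differ by $\mu$, so the risk is at least $cb/n$. This contradicts (5).

From now on, $T<\eta m$, and either $\ell$ is small, or $\ell$ is large and $s$ is small. When $\ell$ is small, (6) gives
$$
\ell^d>T\gtrsim B_n^d . \tag{8}
$$
For Euclidean NLM this uses $T\gtrsim\sigma^2\sqrt{m\log n}\ge\sigma^2\sqrt{T\log n}$.

**Step 4: NLM-average cannot locate periodic ridges.** Let $L=H\wedge\ell$. Let $\theta$ be a sufficiently small constant if $\ell$ is small, and let $\theta=L^{-1/4}$ if $\ell$ is large. Put
$$
u=\lfloor\theta L\rfloor,\qquad Z=\{0,L,\dots,(\lfloor\ell/L\rfloor-1)L\}+\ell\mathbb Z .
$$
For $a\in\mathbb Z/\ell\mathbb Z$, consider the profile $g_a(j')=(u-\operatorname{dist}(j_1-a,Z))_+$.

Each patch covers exactly one period. Its noiseless mean therefore depends on neither $a$ nor $j'$. The mean is monotone in $j_d$, and is affine with slope $-1/\ell$ for $|j_d|\le\ell/4$. In particular, for a given noise, **the weights $w_{ij}$ are the same for every $a$**.

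Consider the pairs $(i,a)$ with $i\in I$, $1\le i_d\le u/2$ and $\operatorname{dist}(i_1-a,Z)\le u/2$. The value at $i$ is 1 for the shift $a$, and 0 for the shift $a+2u$. Let $F$ be the set of selected pixels at which these two images differ. When the two fits are subtracted, the noise cancels. By (2), they differ by at most $\sqrt{w_{ii}|F|}$.

Suppose that
$$
w_{ii}|F|\le1/4\quad\text{with probability at least }1/2,\text{ on average over the pairs}. \tag{9}
$$
On this event, one of the two estimates errs by at least $1/4$. The risk averaged over $a$ is then at least $c\theta u/n\asymp\theta^2L/n$. This contradicts (5): use (8) when $\ell$ is small, and $\theta^2L=\sqrt L$ when $\ell$ is large.

*Small $\ell$.* Here $D_{ij}=T(t/s)^2$ for $|j_d|\le\ell/4$. The box $G=W_i\cap\{|t|\le s/2\}$ has cardinality of order $(1+s)H^{d-1}$. By (6) and Lemmas 6.4 and 6.3(a), $w_{ii}\le C/|G|$ with high probability. At most $C\theta|G|$ pixels of $F$ have $|t|\le2s$. The expected number of the others is at most $Cn^{-c}\ell H^{d-1}=o(|G|)$. So (9) holds for a suitable constant $\theta$.

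*Large $\ell$ and small $s$.* Outside an event of probability smaller than any power of $n$, every patch mean of the noise is at most $\sigma(\log n)/\ell$ in absolute value. Also $h_y\ell\le s+2\sigma$. Hence $A_i$ lies within a small number of layers of $i$.

Put
$$
\rho=\sigma\sqrt{L\ell^{d-1}}/m,\qquad p=1\wedge(h_y/\rho),\qquad V=pH^{d-1}.
$$
The difference of two patch means has variance $\sigma^2|P_i\triangle P_j|/m^2$. For $j\in W_i$, this is of order $\rho^2(|i-j|\wedge L)/L$. So for $j\ne i$,
$$
\mathbb P(j\in A_i)\le Cp\sqrt{L/(|i-j|\wedge L)}. \tag{10}
$$
Bound $|i-j|$ below by $|i_1-j_1|\vee1$. The square root then sums to $O(H)$ over all $j_1$ in the window, and to $O(\sqrt\theta H)$ over those within $3u$ of $a+Z$. Therefore
$$
\mathbb E|A_i|\le2+n^{o(1)}V,\qquad \mathbb E|F|\le2+n^{o(1)}\sqrt\theta\,V. \tag{11}
$$

Suppose first that $V$ is large. Divide each layer of $I$ into boxes of diameter at most $H$ and cardinality of order $H^{d-1}$. Outside another event of probability smaller than any power of $n$, the patch means in each box have range at most $\rho\log n$. Sort them into at most $2(\log n)/p$ bins of length $h_y$. Pixels in the same box and bin select one another. By (3), the average of $\mathbb Ew_{ii}$ over a layer is at most $n^{o(1)}/V$. Since $1/V+\sqrt\theta\le n^{-c}$, (11) and Markov's inequality give (9).

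Suppose next that $V$ is small. We obtain the contradiction directly. Fix $\kappa>0$. By (10) and (11), with high probability $|A_i|\le n^\kappa$ and $i$ is the only selected point of $i+\{0,1\}^d$. Define $v_{i+z}=(-1)^{z_1+\dots+z_d}$ for $z\in\{0,1\}^d$, and $v=0$ elsewhere. On this event, $\sum_jw_{ij}v_j=w_{ii}\ge n^{-\kappa}$.

The sum of $v$ over a patch vanishes unless the patch cuts $i+\{0,1\}^d$ in every coordinate. At most $2^d$ patches do so, and $P_i$ is not one of them. Hence $A_i$ takes a bounded number of values along any line parallel to $v$. By Lemma 6.5, the error at $i$ exceeds $n^{-2\kappa}$ with high probability. The risk is then at least $cn^{-4\kappa}u/n$. Since $u$ is large, this contradicts (5) for $\kappa$ sufficiently small.

This proves the theorem for NLM-average.

For Euclidean NLM, we count differing pixels column by column. If $0\le g\le\ell/8$ and $0\le i_d\le\ell/8$, then
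$$
\sum_{|z|\le k}\Big(\Delta_z\wedge\frac\ell4\Big)\le D_{ij}\le\sum_{|z|\le k}\Delta_z,\qquad \Delta_z=|g(i'+z)-g(j'+z)+t|. \tag{12}
$$

**Step 5: Euclidean NLM and rare patches.** Suppose that $\ell$ is large and $s$ is small, or that $\ell$ is small and $s$ is bounded. We exploit the rare patch effect described in [5]. For a large constant $K$, put
$$
T'=T_++K\sigma^2\sqrt{m\log n},\qquad \lambda=\lceil32dT'/\ell^{d-1}\rceil .
$$
In the first case, $\lambda$ is small. In the second, (6) shows that $\lambda$ is bounded and $\ell^{d-2}\gtrsim\log n$. In both cases, $(\ell/\lambda)^{d-1}/\log n\to\infty$.

Use the rough profile at scale $\lambda$, for which $\Theta\ge2T'$. Let $0\le i_d\le\ell/8$ and $|j-i|\ge2\lambda$. If $|t|\ge2\lambda$, then (12) gives $D_{ij}\ge\lambda\ell^{d-1}\ge2T'$. Otherwise $|j'-i'|\ge2\lambda$, and Lemma 6.8 applies. By a union bound, some realization of the profile has $D_{ij}\ge2T'$ for all these pairs. Fix it.

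Raising $T$ to $T'$ only enlarges $A_i$, and makes $\Gamma^2\ge cK\log n$. By Lemma 6.4, $A_i\subset\{j:|j-i|<2\lambda\}$ with high probability. Now (4) gives a risk of at least $c\lambda^{-4d}\ell/n$. This contradicts (5) in both cases, using (8) in the second.

**Step 6: Euclidean NLM and decoys.** It remains to treat small $\ell$ with $s\to\infty$. We build an edge along which many pixels have nearly all their matches on the wrong side. The constants in the geometric estimates below do not depend on $\eta$.

*The image.* Let $\gamma=s/\ell=T/m<\eta$, and put
$$
\lambda=\lfloor12ds\rfloor,\qquad s_1=\lambda+3s,\qquad v=\lceil4T^{1/d}\rceil,\qquad u=\Big\lfloor\frac{T}{20(6v)^{d-1}}\Big\rfloor .
$$
Then $u\le v$ and $u\asymp v\asymp T^{1/d}$. Also $s/T^{1/d}=\gamma^{1-1/d}$ and $T^{1/d}/\ell=\gamma^{1/d}$. So, by the choice of $\eta$, we have $s_1\le u/8$, and $v/\ell$ is below any required constant.

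The *decoy profile* has period $2(k+2v)$ in each horizontal direction. For $|z|\le k+2v$, it equals
$$
\min\{u,(3v-|z|)_+\}+(|z|-k-v)_+ .
$$
It consists of a central plateau of volume at most $T/20$, and a wall just outside the patch centered on that plateau.

Cut the first coordinate into strips of width $\ell^3$. On alternate strips, use the rough profile at scale $\lambda$ and the decoy profile. Take the minimum with the distance to the ends of the strip, so that the result is a profile. A pixel farther than $\ell$ from the ends of its strip is called *rough* or *decoy*, according to the strip.

A *target* is a rough pixel $i\in I$ with $u/4\le i_d\le u/2$. There are at least $cun^{d-1}$ targets, and each has $f_i=0$. For a target $i$, define
$$
S=\{j\in W_i:D_{ij}\le1.1T\},\qquad R=\{j\in W_i:|t|\le s_1\}.
$$
Let $G$ be the set of decoy pixels $j\in W_i$ with $|t|\le s/20$ and $j'$ within $v$ of a plateau center. Since $H$ is large, the periods are small and $s\to\infty$, this product set is spread in $R$. Moreover,
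$$
|G|\asymp sH^{d-1}(v/\ell)^{d-1},\qquad |R|\le C|G|/\gamma .
$$

*The noiseless matches.* We establish three facts.

(i) $S\subset R$. In any patch, at least half of the columns have $g\le\lambda$. If $|t|>s_1$, (12) therefore gives $D_{ij}\ge\frac12\ell^{d-1}\cdot3s>1.1T$.

(ii) Every decoy pixel of $S$ has $j'$ within $2v$ of a plateau center. Otherwise its patch contains at least $v\ell^{d-2}/2$ wall columns with $g\ge v/2$. By (i), each of these has $\Delta_z\ge v/4$, so
$$
D_{ij}\ge v^2\ell^{d-2}/8\ge v^d/8\ge2T .
$$
It follows that $S$ contains at most $C|G|$ decoy pixels. All of them have $j_d\le u/2+s_1\le u$, and hence $f_j=1$.

(iii) Let $S_0$ consist of the pixels of $S$ that are not decoys. With probability at least $3/4$ over the rough profile,
$$
D_{ij}\le0.9T\ \text{ on }G,\qquad |S_0|\le\big(C\gamma^{-1}e^{-c/\gamma}+o(1)\big)|G|. \tag{13}
$$
To see this, note that $\Theta=(3/4+o(1))T$. The first inequality of Lemma 6.8 and (12) give $D_{ij}\le0.8T+T/20+T/20$ on $G$. By the second inequality, a rough pixel of $R$ with $|j'-i'|\ge\lambda$ lies in $S$ with probability at most $e^{-c/\gamma}$. The remaining non-decoy pixels of $R$ number $O(s^d+|R|/\ell^2)=o(|G|)$. Markov's inequality gives (13).

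Fix a profile for which at least half of the targets satisfy (13), and let $i$ be such a target. Note that $|S|\le C|G|$.

*The noisy matches.* We claim that
$$
\mathbb E|G\setminus A_i|+\mathbb E|A_i\setminus S|\le n^{-c}|G|. \tag{14}
$$
The window contains at most $n^{o(1)}|G|$ pixels with $|j_d|\le\ell$. By (6) and Lemma 6.4, each contributes at most $n^{-c}$. There are $O(nH^{d-1})$ other pixels, and by (12) they have $D_{ij}\ge m/4\ge T/(4\eta)$. Each is therefore selected with probability at most $n^{-2}$, by the choice of $\eta$. This proves (14).

By Lemma 6.3, with high probability $w_{ij}=Q(j)$, where $\max_R|Q|$ and the coefficients of $Q$ in the monomials rescaled to $R$ are at most $C/|G|$. Write
$$
\tilde f_i-1=\sum_{A_i\setminus S}w_{ij}(y_j-1)+\sum_{A_i\cap S_0}w_{ij}(f_j-1)+\sum_{A_i\cap S}w_{ij}\varepsilon_j .
$$
With high probability, the first sum is at most $n^{o(1)}\sqrt{w_{ii}|A_i\setminus S|}=o(1)$ in absolute value. The second is at most $C|S_0|/|G|\le1/4$, by (13) and the choice of $\eta$.

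For the third, let $\omega_j=\mathbb 1\{j\in A_i\}$. After expanding $Q$ in monomials, it suffices to show that
$$
|G|^{-1}\sum_{j\in S}a_j\omega_j\varepsilon_j\to0\quad\text{in probability}
$$
for deterministic $|a_j|\le1$. Discard the $O(m)$ patches that meet $P_i$, and condition on $y_{P_i}$. The conditional variance is $O(m\sigma^2/|G|)=o(1)$.

For the conditional mean, put $\zeta=y_{P_i}-f_{P_j}$. By rotational symmetry, the conditional mean of $\omega_j\varepsilon_{P_j}$ is parallel to $\zeta$, and its norm is at most $\sigma$. Its central coordinate is thus at most $\sigma|\zeta_0|/\|\zeta\|$ in absolute value. We have $\mathbb E\zeta_0^2\le1+\sigma^2$ and $\mathbb E\|\zeta\|^{-2}\le\sigma^{-2}/(m-2)$. Hence, by (8),
$$
\mathbb E\,\frac{\sigma|\zeta_0|}{\|\zeta\|}\le\sqrt{\frac{1+\sigma^2}{m-2}}=o(1).
$$

So $\tilde f_i\ge1/2$ with high probability, whereas $f_i=0$. The risk is at least $cu/n\gtrsim B_n/n$, by (8). This contradicts (5) in the last remaining case. ∎

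#### 6.2.2 Proof of Theorem 4.2

Only the upper bound remains. As in [1], take $h=(\sigma^2/n^d)^{1/(d+2\alpha)}$ and $m\asymp K\log n$, with $K$ a large constant. By Lemma 6.1(b), only $O(\ell n^{d-1})$ pixels lie outside $I$ or have an impure patch. They contribute $O(\ell/n)$ to the risk.

Suppose that $P_i$ is pure, and let $j\in W_i$. If $P_j$ is pure and on the same side, then $D_{ij}\le Ch^2m$. If $j$ is on the other side, Lemma 6.1(a) puts a fixed fraction of $P_j$ on that side, so $D_{ij}\ge c_1m$ for both kernels. Take $T=c_1m/2$, so that $\Gamma^2\asymp m$. By Lemma 6.4, with probability at least $1-1/n$, all pairs of the first kind are selected and none of the second.

On this event, $A_i$ is pure and $A_i^0\subset A_i\subset A_i^0\cup F_i$. Here $A_i^0$ is the set of $j$ of the first kind, and $F_i$ is the set of $j\in W_i$ with an impure patch. Both are deterministic. The range of $\Pi_{A_i}$ is contained in the direct sum of the range of $\Pi_{A_i^0}$ and $\mathbb R^{F_i}$. Taylor's theorem and (2) therefore give
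$$
(\tilde f_i-f_i)^2\le Cw_{ii}\big(h^{2\alpha}H^d+\|\Pi_{A_i^0}\varepsilon\|^2+\|\varepsilon_{F_i}\|^2\big).
$$

Divide $I$ into $O(h^{-d})$ boxes with sides of order $H$ and diameter at most $H$. Within a box, the pixels with pure patches on a given side select one another. By (3), their weights $w_{ii}$ have deterministic upper bounds that sum to at most $q$. The sum over boxes of $\max_i|F_i|$ is $O(\ell n^{d-1})$. Taking expectations and summing, we obtain
$$
\mathcal R_n\lesssim h^{2\alpha}+\frac{\sigma^2}{(nh)^d}+(1+\sigma^2)\frac\ell n .
$$
For fixed $\sigma$, $d\ge2$ and $\alpha\ge1$, the first two terms are $O(1/n)$. ∎

#### 6.2.3 Proof of Theorem 4.3

**Lower bound.** We use Assouad's argument. Suppose that $\mathcal F$ contains all images obtained by switching on or off $N$ perturbations with disjoint supports, each of Euclidean norm $\delta$. Under the uniform prior, any test for one switch errs with probability at least $\bar\Phi(\delta/2\sigma)$. Rounding an estimator to the nearer alternative on each support gives
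$$
\mathcal R_n^*\ge\frac{N\delta^2}{4n^d}\,\bar\Phi\Big(\frac{\delta}{2\sigma}\Big). \tag{15}
$$

Let $h_\alpha=(\sigma^2/n^d)^{1/(d+2\alpha)}$ and $b=\lceil n(h_\alpha\wedge1)\rceil$. First use smooth bumps on cubes of $b^d$ pixels, with amplitude $c\min\{(b/n)^\alpha,\sigma b^{-d/2}\}$. Lemma 6.2 and (15) give $\mathcal R_n^*\gtrsim\min\{1,\sigma^2,\mathcal R^{\rm MO}\}$. If $\lceil\ell_0\rceil>n/8$, this is already of order one.

Otherwise, use the tents of $b_\lambda$ with $\lambda=\lceil\ell_0\rceil$ and jump $1/C_0$, so that $N\asymp(n/\lambda)^{d-1}$. For $\sigma\le1$, each tent is one pixel and $\delta=1/C_0$. For $\sigma>1$, we have $\delta^2\asymp\lambda^d\asymp\sigma^2$. In both cases, (15) gives the edge term.

**Upper bound: trivial cases.** If $h_0$ exceeds a sufficiently small constant, then $\sigma^2\gtrsim n^d$ and the claimed rate is of order one. Assume that it does not, so that
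$$
(nh_0)^d\asymp\sigma^2h_0^{-2r-2}. \tag{16}
$$
If $nh_0<J\ell_0$, then (16) forces $\sigma<1$ and $\sigma\lesssim n^{-r-1}$. The claimed rate is then of order $\sigma^2$, which the clipped data achieve.

In the remaining case, $h_0^{2r+2}\lesssim\sigma^2\wedge\mathcal R^{\rm MO}$. Terms of order $\exp(-c/\sqrt{h_0})$ are therefore negligible.

**The reference level.** Fix a block $B$. By (16), the noise mean over one of its largest patches has standard deviation $O(h_0)$. Let $E_B$ be the event that all $J^d$ of these noise means are at most $\sqrt{h_0}$ in absolute value. Then $\mathbb P(E_B^c)\le Ce^{-c/h_0}$.

For $J$ large, Lemma 6.1(b) shows that fewer than a third of these patches are impure. So more than a third are pure and on a common side. On $E_B$, the shortest interval thus has length $O(\sqrt{h_0})$, and it contains the mean of a pure patch. Call the side of that patch the *reference side*. Off $E_B$, take $\Omega$ as the reference side.

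A vote is *correct* if it is 1 on the reference side and 0 on the other side. On $E_B$, the jump condition implies that a pure patch or atom within $2h_0$ of $B$ votes correctly whenever its noise mean is smaller in absolute value than
$$
a=\frac1{2C_0}-C\sqrt{h_0}\ \ge\ \frac1{4C_0}.
$$

**The labels.** Assign each atom $U$ to the side of one fixed pixel in it. Let $e_U$ be the indicator that its label is incorrect. Put $z=a\lfloor nt_*\rfloor^{d/2}/\sigma$. Then $z=a/\sigma$ for $\sigma\le1$, and $z\asymp1$ for $\sigma>1$. A patch of side $2^gt_*$ has noise mean of size at least $a$ with probability at most
$$
2\bar\Phi(2^{gd/2}z)\le C\bar\Phi(z)e^{-c2^g}.
$$

Let $t_U=2^gt_*$ be the largest scale at which the closure of $\mathcal N_t(U)$ misses $\Sigma$. Suppose that every pure patch in $\mathcal N_t(U)$, for all $t\ge t_U$, votes correctly. Then the vote at scale $t_U$ is unanimous, so the rule stops at some $t\ge t_U$. For $J$ large, Lemma 6.1(a) shows that $\mathcal N_t(U)$ contains a pure patch on the side of $U$. Hence the unanimous vote is correct. A union bound gives
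$$
\mathbb P(e_U=1)\le\pi_U:=1\wedge\big(C\bar\Phi(z)e^{-c2^g}+Ce^{-c/h_0}\big).
$$
If no scale $t_U$ exists, the same bound holds with $g=0$. Indeed, it is trivial for $\sigma>1$, and for $\sigma\le1$ we add the probability $2\bar\Phi(z)$ that the pixel's own noise has size at least $a$. If $t_U=h_0/J$, then by (16) the first term in $\pi_U$ can be dropped. For every other value of $g$, Lemma 6.1(b) shows that there are $O(2^gt_*^{1-d})$ atoms.

There are $O(t_*^{-d})$ atoms in all, each with $O((nt_*)^d)$ pixels. So the expected fraction of pixels in atoms that are mislabelled or impure is $O(\mathcal B)$, where
$$
\mathcal B=t_*\bar\Phi(z)+e^{-c/h_0}.
$$
Here we used that impure atoms occur only when $\sigma>1$.

The Shannon entropy of the vector $\mathbf e=(e_U)$ satisfies
$$
\operatorname{Ent}(\mathbf e)\le\sum_U\pi_U\big(1+\log(1/\pi_U)\big)\lesssim t_*^{1-d}(1+z^2)\bar\Phi(z)+t_*^{-d}e^{-c/h_0}.
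$$
Since $\sigma^2(1+z^2)\lesssim(nt_*)^d$, we get, after adjusting $c$ in $\mathcal B$,
$$
\sigma^2\operatorname{Ent}(\mathbf e)\lesssim n^d\mathcal B. \tag{17}
$$
Moreover,
$$
\mathcal B\lesssim\frac{\ell_0}{n}\,\bar\Phi\Big(\frac1{2C_0\sigma}\Big)+e^{-c/\sqrt{h_0}}. \tag{18}
$$
This is clear for $\sigma>1$. If $\sqrt{h_0}\le\sigma^2\le1$, then $z=1/(2C_0\sigma)-O(\sigma)$, so the two normal tails are comparable. If $\sigma^2<\sqrt{h_0}$, then $\bar\Phi(z)\le e^{-c/\sqrt{h_0}}$.

**The fit.** The spaces $V_h$ are nested and have dimension at most $d_h$. Exchanging the two labels within a block does not change them. So they depend on the data only through $\mathbf e$. For each fixed value $\mathbf u$ of $\mathbf e$, let $\Pi_h^{\mathbf u}$ be the corresponding projections, and put
$$
Z_{\mathbf u}=\max_h\big(\|\Pi^{\mathbf u}_h\varepsilon\|^2/\sigma^2-2d_h\big)_+ .
$$
The chi-square moment generating function gives
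$$
\mathbb Ee^{Z_{\mathbf u}/4}\le1+\sum_h(2/e)^{d_h/2}\le C .
$$
We control the dependence between $\mathbf e$ and the noise by an entropy argument, as in [14]. If $p$ is the probability mass function of $\mathbf e$, Jensen's inequality gives
$$
\tfrac14\mathbb EZ_{\mathbf e}-\operatorname{Ent}(\mathbf e)\le\log\mathbb E\big[p(\mathbf e)e^{Z_{\mathbf e}/4}\big]\le\log\sum_{\mathbf u}p(\mathbf u)\,\mathbb Ee^{Z_{\mathbf u}/4}\le C. \tag{19}
$$

Let $\tilde f=\Pi_{\hat h}y$. For any $h$ and any $F\in V_h$, the definition of $\hat h$ yields
$$
\|\tilde f-f\|^2\le\|F-f\|^2+2\langle\varepsilon,\tilde f-F\rangle+8\sigma^2(d_h-d_{\hat h}).
$$
Since $\tilde f-F\in V_{h\wedge\hat h}$,
$$
2\langle\varepsilon,\tilde f-F\rangle\le\tfrac14\|\tilde f-F\|^2+4\sigma^2(Z_{\mathbf e}+2d_h+2d_{\hat h}).
$$
Combining the two displays,
$$
\|\tilde f-f\|^2\le3\|F-f\|^2+32\sigma^2d_h+8\sigma^2Z_{\mathbf e}.
$$

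If $h_\alpha\ge1/n$, choose $h\asymp h_\alpha$, which is possible because $\alpha\le r+1$. On each label class in each cube of side $h$, let $F$ be the Taylor polynomial of the piece that this label designates. Its error is $O(h^\alpha)$ on pure, correctly labelled atoms, and $O(1)$ elsewhere. If $h_\alpha<1/n$, choose $h\le1/n$ and $F=f$. By (17) and (19), in both cases
$$
\mathcal R_n(\hat f^{\rm MS})\lesssim(\sigma^2\wedge\mathcal R^{\rm MO})+\mathcal B .
$$
The result now follows from (18), because the edge term is $O(\sigma^2)$ and clipping bounds the risk by one. ∎
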